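\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,paralist,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nd}{N_{n,d}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Var}{Var}

\title{Spanning $d$-spheres of minimum edge cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $K_n$ independent costs, uniform in $[0,1]$, and let $\Nd$ be the least total edge cost of a triangulation of $\mathbb{S}^d$ that uses all $n$ vertices. Georgakopoulos, Haslegrave \& Larsson Danielsson showed that $N_{n,2}$ has order $n^{2/3}$. We prove that the order is $n^{3/4}$ for $d=3$ and $n^{4/5}$ for $d=4$, but that it returns to $n^{2/3}$ for every $d\geq 35$. In these high dimensions the optimal sphere condenses around a small core and has no local limit.

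The upper bound rests on an extension theorem: in high dimension, any partite family of $d$-simplices on $O(m)$ vertices with small pairwise intersections consists of facets of a single $d$-sphere on $O(m)$ vertices.
\end{abstract}

\section{Introduction}

This paper concerns a higher-dimensional form of the Random Travelling Salesman Problem. Give each edge of $K_n$ an independent cost, uniform in $[0,1]$, and charge a simplicial complex the sum of the costs of its edges. How cheap is the cheapest triangulation of $\mathbb{S}^d$ containing all $n$ vertices? The answer for $d=2$, together with the lower bound theorem for spheres, suggests the order $n^{1-1/(d+1)}$. We show that this is right for $d=3$ and $d=4$, and wrong in all large dimensions, where the order is $n^{2/3}$ regardless of $d$.

\subsection{Background and motivation}

For $d=1$ the minimum cost converges to a constant \cite{Fri04,Was10}. Georgakopoulos, Haslegrave \& Larsson Danielsson \cite{GHL} introduced the higher-dimensional problem in two versions, with costs on facets and with costs on edges, and proposed the optimal sphere as a model of random geometry. For edge costs they found the order of the optimum when $d=2$, and they asked for their questions on growth rates and local limits to be studied in every dimension. Related work treats the threshold for a spanning $2$-sphere in a random $2$-complex \cite{LT} and for spanning planar triangulations in a random graph \cite{BF,VZ}.

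Here is the reason to expect the order $n^{1-1/(d+1)}$. For $d\geq2$, a $d$-sphere on $n$ vertices has at least $(d+1)n-\binom{d+2}{2}$ edges, with equality for stacked spheres \cite{Kal87}. A stacked sphere grows by joining a new vertex to the $d+1$ vertices of a facet, and the best of $n$ candidates costs about $n^{-1/(d+1)}$. Thus a greedy construction gives $O(n^{1-1/(d+1)})$, and spheres with more edges look only more expensive.

What this overlooks is that a sphere of high dimension can have far more facets than edges. One can pay for all the edges of a small core, and let each of the other vertices choose where to attach. With a core of $m$ vertices, the best one could hope for is that each outside vertex attaches through nearly its cheapest edges to the core. The total cost would be of order $m^2+n/m$, which is $n^{2/3}$ for $m=n^{1/3}$. But this needs a sphere on $O(m)$ vertices with about $m^3$ facets prescribed at random. Constructing such a sphere is the main step of this paper.

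\subsection{Our setup}

A \emph{spanning sphere} is a simplicial complex with vertex set $[n]$ that is homeomorphic to $\mathbb{S}^d$. The costs $w_{xy}$ of the pairs in $[n]$ are i.i.d.\ $U(0,1)$, and the \emph{cost} of a graph or complex is the sum of the costs of its edges. We write $\Nd$ for the minimum cost of a spanning sphere, and call a sphere attaining it \emph{minimal}. The dimension is fixed, implied constants may depend on it, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

\subsection{Our results}

\begin{theorem}[$d\geq35$]\label{thm:high}
Let $d\geq 35$.
\begin{enumerate}[(i)]
\item We have $\E\Nd=\Theta(n^{2/3})$ and $\Var\Nd=O(n^{2/3})$. In particular, $\Nd/\E\Nd\to1$ in probability.
\item W.h.p., in every minimal sphere, all but $o(n)$ vertices have a neighbour of degree at least $n^{0.32}$.
\end{enumerate}
\end{theorem}

By (ii), the graph of a minimal sphere has no locally finite Benjamini--Schramm limit, even along a subsequence. This disproves, for $d\geq35$ at zero temperature, the edge-cost form of the local convergence conjecture in the last section of \cite{GHL}.

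In low dimensions the greedy construction has the right order.

\begin{theorem}[$d=3,4$]\label{thm:low}
We have $\E N_{n,3}=\Theta(n^{3/4})$ and $\E N_{n,4}=\Theta(n^{4/5})$. In both cases $\Nd/\E\Nd\to1$ in probability.
\end{theorem}

The growth exponent is therefore not monotone in the dimension:
\[
\begin{array}{c|ccccc}
d & 1 & 2 & 3 & 4 & \geq35\\ \hline
\text{exponent} & 0 & 2/3 & 3/4 & 4/5 & 2/3
\end{array}
\]

The upper bound in Theorem~\ref{thm:high} comes from the case $j=2$ of a deterministic statement. Given disjoint sets $U_1,\dots,U_{d+1}$, a \emph{transversal} is a set consisting of one element of each.

\begin{theorem}[Prescribed facets]\label{thm:ext}
Let $j\geq1$ and $d\geq4j^2+10j-1$. There is a constant $C=C(d)$ with the following property. Let $U_1,\dots,U_{d+1}$ be disjoint sets of size $m$, and let $\F$ be a family of transversals, any two of which share at most $j$ elements. Then some PL $d$-sphere with at most $Cm$ vertices outside $\bigcup_iU_i$ has every member of $\F$ as a facet.
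\end{theorem}

The family may have $\Theta(m^{j+1})$ members, so the sphere has far fewer additional vertices than prescribed facets.

We do not determine the exponent for $5\leq d\leq34$, nor the leading constants. Nor do we settle Gromov's question on the number of triangulated spheres \cite{Gro,ALSY}, which is the obstacle met in \cite{GHL}. None of our proofs depends on its answer; Section~\ref{sec:outlook} explains how it is tied to Theorem~\ref{thm:ext}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the tools. We prove Theorem~\ref{thm:ext} in Section~\ref{sec:ext}. The bounds on the expectation in Theorem~\ref{thm:high}, and its part (ii), are proved in Section~\ref{sec:high}, and the bounds in Theorem~\ref{thm:low} in Section~\ref{sec:low}. Section~\ref{sec:conc} gives a variance bound that covers both theorems. We close with open problems.

\section{Definitions \& preliminaries}\label{sec:prelim}

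\subsection{Balls and spheres}

For a finite set $\sigma$, let $\bar\sigma$ be the complex of all its subsets and $\partial\sigma$ the complex of its proper subsets. We write $X*Y$ for the join and $\lk_X(\sigma)$ for the link. In a $d$-dimensional complex, faces of dimension $d$, $d-1$ and $d-2$ are called \emph{facets}, \emph{ridges} and \emph{hinges}.

All the spheres we construct are PL, while our lower bounds hold for all simplicial spheres. We use the following standard facts \cite{RS}. A join of PL spheres is a PL sphere. The join of a PL ball $D$ with a PL sphere $X$ or a PL ball $D'$ is a PL ball, and
\[
\partial(D*X)=\partial D*X,\qquad \partial(D*D')=(\partial D*D')\cup(D*\partial D').
\]
Deleting the interior faces of a PL $k$-ball $D$ from a PL $k$-sphere $X\supset D$ leaves a PL $k$-ball. Hence, if $D'$ is a PL $k$-ball with $\partial D'=\partial D$ and no interior face of $D'$ lies in $X$, then replacing $D$ by $D'$ gives a PL sphere. We call this an \emph{exchange}. Exchanging a facet for the cone over its boundary, with a new apex, is called \emph{stacking}.

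\begin{definition}
A PL sphere $L$ is \emph{nested} in a PL sphere $X$ if there are PL spheres $X=L_0,L_1,\dots,L_s=L$ such that each $L_{i+1}$ is the boundary of a full-dimensional PL ball $D_i\subseteq L_i$.
\end{definition}

If $L$ is nested in $X$ and $X'$ is a subdivision of $X$, then the induced subdivision of $L$ is nested in $X'$. For background on polytopes see \cite{Zie}.

\begin{lemma}\label{lem:shadow}
Let $V\subset\R^a$ be a set of more than $a$ points, and let $2\leq b\leq a$. Suppose that for $b\leq k\leq a$ the projections of the points to the first $k$ coordinates are in general position, and let $P_k$ be their convex hull. Then the boundary complex of $P_b$ is nested in that of $P_a$.
\end{lemma}
\begin{proof}
For $k>b$, the lower facets of $P_k$ project to a triangulation of $P_{k-1}$. So they form a PL ball, and by general position its boundary is the boundary complex of $P_{k-1}$.
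\end{proof}

\subsection{Cheap neighbourhoods}

For $v\in[n]$ let $N_p(v)=\{x:w_{vx}\leq p\}$. The next lemma lets us test these sets against a structure chosen after the costs have been seen.

\begin{lemma}\label{lem:sample}
Let $\rho\geq0$ be fixed and $p=p(n)$. Let $\mathcal H$ be a deterministic collection of $e^{o(n)}$ hypergraphs on $[n]$. Suppose that, uniformly over $H\in\mathcal H$, the edges of $H$ cover $o(n)$ vertices and $\sum_{e\in H}p^{|e|}\leq\rho+o(1)$. Then w.h.p., for every $H\in\mathcal H$, at most $(\rho+o(1))n$ of the sets $N_p(v)$ contain an edge of $H$.
\end{lemma}
\begin{proof}
Fix $H$. For the vertices $v$ that $H$ does not cover, the events in question are independent, and each has probability at most $\rho+o(1)$. By Hoeffding's inequality, their number exceeds its mean by $\xi n$ with probability at most $e^{-2\xi^2n}$. Let $\xi\to0$ slowly and take a union bound.
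\end{proof}

\section{Spheres with prescribed facets}\label{sec:ext}

Fix $j$, $d$, $m$ and the sets $U_i$ as in Theorem~\ref{thm:ext}, and put $K=d+1$. For a transversal $F=\{u_1,\dots,u_K\}$ with $u_i\in U_i$, let $L(F)$ be the boundary complex of the $2j$-dimensional cyclic polytope with vertices $u_1,\dots,u_K$ in this order. It is a $(2j-1)$-sphere, and every set of at most $j$ elements of $F$ is a face of it.

The proof has three steps. We first find one sphere in which all the $L(F)$ are nested. We then arrange that each $L(F)$ with $F\in\F$ is the link of its own face $\alpha_F$. Finally we retriangulate the star of $\alpha_F$ so that it contains $F$.

\subsection{A sphere containing every $L(F)$}

\begin{lemma}\label{lem:base}
There is a PL $(4j-1)$-sphere $Q$, with $O(1)$ vertices outside $\bigcup_iU_i$, such that for every transversal $F$:
\begin{enumerate}[(a)]
\item every face of $Q$ contained in $F$ is a face of $L(F)$;
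\item $L(F)$ is nested in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=2j$. Let $P\subset\R^b$ be the cyclic polytope with vertices $x_1,\dots,x_K$, translated so that $0$ is in its interior. Let $y_0,\dots,y_b$ be the vertices of a simplex in $\R^b$ with $0$ in its interior. In $\R^b\times\R^b$ choose points
\[
s_i=(x_i,\xi_i),\qquad s_i'=(x_i,\xi_i')\qquad(1\leq i\leq K)
\]
with $\xi_i,\xi_i'$ close to $0$, and points $z_k$ close to $(0,y_k)$ for $0\leq k\leq b$. Make all these choices generic. Let $\hat P$ be the convex hull of the points, and $\pi$ the projection to the first factor.

Any $2b+1$ of the points have at least $b+1$ distinct images under $\pi$, and these affinely span $\R^b$. So the determinant expressing their affine dependence is a non-zero polynomial in their second components. Hence the points are in general position and $\hat P$ is simplicial. Moreover $0$ is interior to $\hat P$ and $\pi(\hat P)=P$. The segment $s_is_i'=\hat P\cap\pi^{-1}(x_i)$ is an edge of $\hat P$.

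If the points are close enough to their limiting positions, then:
\begin{equation}\label{eq:shield}
\text{if $\{s_i:i\in I\}$ lies in a proper face of $\hat P$, then $\{x_i:i\in I\}$ spans a proper face of $P$.}
\end{equation}
Indeed, suppose that some non-empty $I$ fails this for arbitrarily close choices. A limit of unit supporting functionals is maximised, over the convex hull of the points $(x_i,0)$ and $(0,y_k)$, at every $(x_i,0)$ with $i\in I$. Its maximum is positive, so its restriction to the first factor is non-zero. Thus these $x_i$ lie in a proper face of the simplicial polytope $P$, a contradiction.

Obtain $Q$ from the boundary complex of $\hat P$ by subdividing each edge $s_is_i'$ into a path whose inner vertices are the elements of $U_i$. These edges are pairwise disjoint, so each face is subdivided as a join of paths and vertices, and the order of the subdivisions does not matter. A set $\{u_i:i\in I\}\subseteq F$ can be a face of $Q$ only if the edges $s_is_i'$ with $i\in I$ lie in a common proper face of $\hat P$. So (a) follows from \eqref{eq:shield}.

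For (b), let $Q_F$ be the complex obtained by subdividing each $s_is_i'$ only once, at $u_i\in F$. Then $Q$ is a subdivision of $Q_F$, and no face contained in $F$ is subdivided further. It therefore suffices to show that $L(F)$ is nested in $Q_F$.

For $i=1,\dots,K$ in turn, add to the polytope the point $u_i=(1+\delta_i)(s_i+s_i')/2$, with $\delta_i>0$ sufficiently small. This point lies beyond the facets containing $s_is_i'$ and beneath all the others, so adding it performs the stellar subdivision of that edge. We obtain a simplicial polytope with boundary complex $Q_F$. Its image under $\pi$ is the convex hull of the points $(1+\delta_i)x_i$. This image has boundary complex $L(F)$, and all other vertices project into its interior. These properties survive a small generic perturbation of the vertices, after which Lemma~\ref{lem:shadow} applies.
\end{proof}

\subsection{Turning boundaries into links}

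We cannot afford a new vertex for each member of $\F$, but we can afford a new \emph{face}. These faces come from a sphere with many independent bistellar flips. We use an order ideal in a join of paths, in the spirit of \cite{Kal88,NSW}.

\begin{lemma}\label{lem:address}
Let $r=j+2$. There is a PL $(2r-2)$-sphere $A$ with $O(m)$ vertices, and $m^{j+1}$ pairs $(R_i,T_i)$ of disjoint $r$-sets of its vertices, such that $\lk_A(R_i)=\partial T_i$, the set $T_i$ is not a face of $A$, and $R_i\cup T_i$ contains neither $R_k$ nor $T_k$ for $k\neq i$.
\end{lemma}

\begin{proof}
For a vector $x$ of $r$ positive integers, put
\[
R_x=\{(h,x_h-1):h\in[r]\},\qquad T_x=\{(h,x_h):h\in[r]\},\qquad e_x=R_x\cup T_x,
\]
and $|x|=\sum_hx_h$. Let $c=r(m+2)$, and let $B$ be the complex with facets $e_x$ for $|x|<c$.

List these facets by increasing $|x|$. Each $e_x$ meets the earlier ones in the union of its ridges $e_x\setminus\{(h,x_h)\}$ with $x_h\geq2$. This is a shelling that never uses all the ridges of a facet, and no ridge lies in more than two facets. So $B$ is a PL $(2r-1)$-ball. Let $A=\partial B$.

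Take the pairs $(R_x,T_x)$ with $|x|=c$ and all $x_h\geq2$. There are at least $m^{r-1}$ of them, since $x_1,\dots,x_{r-1}$ may be chosen freely in $[2,m+1]$. We have $R_x\subseteq e_y$ exactly when $y_h\in\{x_h-1,x_h\}$ for all $h$. So $\lk_B(R_x)$ is the boundary of a cross-polytope with the facet $T_x$ removed, and $\lk_A(R_x)=\partial T_x$. Also, $T_x\subseteq e_y$ forces $y\geq x$ coordinatewise, so $T_x\notin B$. Finally, if $e_y$ contains $R_x$ or $T_x$, then $x$ and $y$ are comparable coordinatewise, so $|x|=|y|$ implies $x=y$.
\end{proof}

The balls in the next lemma may overlap in any way.

\begin{lemma}\label{lem:descent}
Let $X$ be a PL sphere of positive dimension, and let $D_1,\dots,D_M\subseteq X$ be full-dimensional PL balls, where $M\leq m^{j+1}$. There is a PL sphere $X'$ of dimension $\dim X+2j+3$, with $O(m)$ new vertices, such that:
\begin{enumerate}[(a)]
\item every face of $X'$ meets $V(X)$ in a face of $X$;
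\item there are distinct sets $e_1,\dots,e_M$, each consisting of $2j+4$ new vertices, with $\lk_{X'}(e_i)=\partial D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $A*X$, where $A$ is given by Lemma~\ref{lem:address}, and put $e_i=R_i\cup T_i$. For each $i$, exchange the full-dimensional ball
\[
\partial T_i*\bar R_i*D_i\qquad\text{for}\qquad \bar T_i*\partial(\bar R_i*D_i).
\]
Both balls have boundary $\partial T_i*\partial(\bar R_i*D_i)$. Every face removed contains $R_i$, and every face added contains $T_i$. Every face of either ball meets $V(A)$ in a subset of $e_i$, and so contains neither $R_k$ nor $T_k$ for $k\neq i$. Thus the exchanges are legitimate and do not interfere with each other.

Property (a) is clear. The faces containing $T_i$ are exactly those added in the $i$th exchange, so the link of $e_i$ is the link of $R_i$ in $\partial(\bar R_i*D_i)$. This is $\partial D_i$.
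\end{proof}

\subsection{Inserting the facets}

The next construction is a form of Shemer's sewing \cite{She}.

\begin{lemma}\label{lem:template}
Let $F$ be a transversal and $\alpha$ a set of $K-2j$ vertices disjoint from $F$. There is a PL $d$-ball on the vertices $\alpha\cup F$, with boundary $\partial\alpha*L(F)$, that has $F$ as a facet and does not have $\alpha$ as a face.
\end{lemma}

\begin{proof}
Write $\alpha=\{a_1,\dots,a_{K-2j}\}$ and $\alpha_i=\{a_1,\dots,a_i\}$. Let $C_i$ be the boundary complex of the $(K-i)$-dimensional cyclic polytope on $F$, so that $C_1=\partial F$ and $C_{K-2j}=L(F)$. By Lemma~\ref{lem:shadow} applied to the moment curve, each $C_{i+1}$ bounds a full-dimensional PL ball $E_i\subseteq C_i$.

We construct PL $d$-spheres $Y_i$ in which $F$ is a facet and $\alpha_i$ has link $C_i$. Let $Y_1=\partial(F\cup\{a_1\})$. Given $Y_i$, exchange $\bar\alpha_i*E_i$ for the cone over its boundary with apex $a_{i+1}$. The link of $\alpha_{i+1}$ is then $\partial E_i=C_{i+1}$. Every face removed contains $a_1$, so $F$ survives. Deleting the faces containing $\alpha$ from $Y_{K-2j}$ leaves the required ball.
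\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
A member of $\F$ is determined by its first $j+1$ vertices, so $|\F|\leq m^{j+1}$. Take $Q$ from Lemma~\ref{lem:base}. For each $F\in\F$, fix spheres $Q=L_0(F),\dots,L_{2j}(F)=L(F)$ and full-dimensional balls $D_i(F)\subseteq L_i(F)$ with $\partial D_i(F)=L_{i+1}(F)$.

We construct spheres $X_0,\dots,X_{2j}$ and faces $\alpha_F^i\in X_i$ with $\lk_{X_i}(\alpha_F^i)=L_i(F)$. Start with $X_0=Q$ and $\alpha_F^0=\emptyset$. Given $X_i$, apply Lemma~\ref{lem:descent} to the full-dimensional balls $\bar\alpha_F^i*D_i(F)$. This gives $X_{i+1}$ and sets $e_F$. Put $\alpha_F^{i+1}=\alpha_F^i\cup e_F$. Its link in $X_{i+1}$ is the link of $\alpha_F^i$ in $\partial(\bar\alpha_F^i*D_i(F))$, which is $L_{i+1}(F)$.

The sphere $X_{2j}$ has dimension $4j-1+2j(2j+3)=4j^2+10j-1$. If this is less than $d$, join it with the boundary of a new simplex to reach dimension $d$, and add one fixed facet of that boundary to every $\alpha_F^{2j}$. We now have a PL $d$-sphere $X$, with $O(m)$ vertices outside $\bigcup_iU_i$, and distinct faces $\alpha_F$ of size $K-2j$, disjoint from $V(Q)$, with $\lk_X(\alpha_F)=L(F)$. Every face of $X$ meets $V(Q)$ in a face of $Q$.

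For each $F\in\F$, exchange the star $\bar\alpha_F*L(F)$ for the ball $B_F$ of Lemma~\ref{lem:template}. We check that all these exchanges can be made. The faces removed for $F$ contain $\alpha_F$, so they belong neither to the star nor to the ball of any other member of $\F$. Now let $\sigma$ be an interior face of $B_F$. It does not contain $\alpha_F$ and does not lie in $\partial\alpha_F*L(F)$, so $\sigma\cap F\notin L(F)$. By Lemma~\ref{lem:base}(a), $\sigma\cap F$ is not a face of $Q$, and hence $\sigma\notin X$. Also $|\sigma\cap F|\geq j+1$, so $\sigma\notin B_{F'}$ for $F'\neq F$. The result is a PL $d$-sphere having every $F\in\F$ as a facet.
\end{proof}

\section{Upper and lower bounds for $d\geq35$}\label{sec:high}

\subsection{Upper bound}

\begin{proposition}
If $d\geq35$, then $\E\Nd=O(n^{2/3})$.
\end{proposition}

\begin{proof}
Let $K=d+1$ and $m=\lceil(16\binom K3n)^{1/3}\rceil$, and let $C$ be an integer constant as in Theorem~\ref{thm:ext} for $j=2$. Fix a set $Z\subseteq[n]$ of $(K+C)m$ vertices, containing disjoint sets $U_1,\dots,U_K$ of size $m$.

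Go through the vertices $v\notin Z$ in order, choosing a transversal $F_v$ for each. Call a transversal \emph{available} if it shares at most two vertices with each earlier choice. Let $T_t$ consist of the $t$th cheapest neighbour of $v$ in each $U_i$. Take $F_v$ to be the first available $T_t$ with $t\leq m/2$. If there is none, take any available transversal; the next estimate, with $t=1$, shows that one exists.

Condition on the earlier choices and on $T_1,\dots,T_{t-1}$, where $t\leq m/2$. Then $T_t$ is uniform in a product of sets of size at least $m/2$, so it is unavailable with probability at most $n\binom K3(2/m)^3\leq1/2$. The ranks of the edges from $v$ to $U_i$ are independent of the ordered values of their costs, and the $t$th smallest value has mean $t/(m+1)$. So for large $n$ the expected cost of joining $v$ to $F_v$ is at most
\[
\sum_{t\geq1}2^{1-t}\frac{Kt}{m+1}+K2^{-\lfloor m/2\rfloor}\leq\frac{5K}{m}.
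\]

By Theorem~\ref{thm:ext}, some $d$-sphere with vertices in $Z$ has all the $F_v$ as facets. Stack each $v\notin Z$ on $F_v$, and then stack any unused vertices of $Z$ arbitrarily. This spanning sphere has expected cost at most $|Z|^2+5Kn/m+K|Z|=O(n^{2/3})$.
\end{proof}

\subsection{Lower bound}

We show that a cheap sphere must have a small core in which most vertices find a $K_4$ among their cheap neighbours, and that a very cheap core has too few copies of $K_4$ for this. Throughout this subsection $a,b>0$ are constants, and
\[
W=an^{2/3},\qquad p=bn^{-1/3},\qquad \ell=\lfloor n^{0.399}\rfloor.
\]

\begin{lemma}\label{lem:core}
Let $d\geq35$. W.h.p., every spanning sphere $S$ of cost at most $W$ has a set $B$ of at most $\ell$ vertices, each of degree at least $n^{0.32}$, with the following property. For all but $(2a/b+o(1))n$ vertices $v$, some face of $S$ consists of $v$ and four vertices of $B\cap N_p(v)$.
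\end{lemma}

\begin{proof}
Put $q=n^{-1/18}$ and $\Delta=n^{1/3-1/100}$. Let $\Gamma$ be the graph formed by the edges of $S$ that cost more than $q$, so that $|E(\Gamma)|\leq an^{13/18}$. Let $B$ be the set of vertices with degree at least $\Delta$ in $\Gamma$. Then $\Delta\geq n^{0.32}$, and $|B|\leq2an^{13/18}/\Delta\leq\ell$ for large $n$. We discard three kinds of vertices $v$.

First, discard $v$ if it lies on an edge of $S$ costing more than $p$. There are at most $2W/p=2an/b$ such vertices.

Second, discard $v$ if $N_p(v)$ contains $32$ vertices spanning at least $400$ pairs of cost at most $q$. The expected number of such vertices is $O(n(np)^{32}q^{400})=O(n^{1/9})$, so w.h.p.\ there are $o(n)$.

Third, discard $v$ if $N_p(v)$ contains a vertex $x\notin B$ together with seven of its neighbours in $\Gamma$. The vertex sets of these stars form a hypergraph determined by $\Gamma$, which covers $o(n)$ vertices. There are $e^{o(n)}$ graphs on $[n]$ with at most $an^{13/18}$ edges, and for each of them
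\[
\sum_{x\notin B}\deg_\Gamma(x)^7p^8\leq2an^{13/18}\Delta^6p^8=O(n^{1/18-6/100})=o(1).
\]
By Lemma~\ref{lem:sample}, w.h.p.\ only $o(n)$ vertices are discarded here, whatever $\Gamma$ is.

Let $v$ be a remaining vertex, and take a facet containing it. The other $d\geq35$ vertices of the facet lie in $N_p(v)$. Suppose that $32$ of them are outside $B$. Each has at most six $\Gamma$-neighbours among the others, so at least $\binom{32}{2}-96=400$ of their pairs are edges of $S$ outside $\Gamma$. These cost at most $q$, so $v$ would have been discarded. Hence at least four of the $d$ vertices lie in $B$.
\end{proof}

\begin{lemma}\label{lem:K4}
There is an absolute constant $C_0$ such that, for each fixed $a$, w.h.p.\ every subgraph of $K_n$ with at most $\ell$ vertices and cost at most $W$ contains at most $C_0W^2$ copies of $K_4$.
\end{lemma}

\begin{proof}
Let $q_0$ be the largest power of $1/2$ not exceeding $\sqrt W/\ell$, and let $\mathcal Q=\{1,1/2,\dots,q_0\}$. For $q\in\mathcal Q$, let $A_q(x,y)$ be the indicator of $w_{xy}\leq q$ when $x\neq y$, and put $A_q(x,x)=q$. W.h.p.,
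\begin{equation}\label{eq:disc}
\Big|\sum_{x\in X,\,y\in Y}\big(A_q(x,y)-q\big)\Big|\leq2\sqrt{|X||Y|\,\ell\log n}
\end{equation}
for all $q\in\mathcal Q$ and all $X,Y\subseteq[n]$ of size at most $\ell$. Indeed, by Hoeffding's inequality each instance fails with probability at most $2n^{-4\ell}$, and there are at most $|\mathcal Q|(n+1)^{2\ell}$ instances. Assume that \eqref{eq:disc} holds.

Let $H$ be a graph as in the statement. Label each of its edges with the least $q\in\mathcal Q$ that is at least its cost, and let $E_q$ be the set of edges with label $q$. We claim that
\begin{equation}\label{eq:Eq}
|E_q|\leq2W/q\leq4\ell\sqrt W\qquad(q\in\mathcal Q).
\end{equation}
For $q>q_0$, each edge of $E_q$ costs more than $q/2$. For $q=q_0$, inequality \eqref{eq:disc} gives $|E_{q_0}|\leq q_0\ell^2/2+\ell^{3/2}\sqrt{\log n}\leq W/q_0$ for large $n$. The second inequality holds because $q_0>\sqrt W/(2\ell)$.

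Fix labels $(q_{hk})_{1\leq h<k\leq4}$. The number of ordered copies $(x_1,x_2,x_3,x_4)$ of $K_4$ with these labels is at most
\[
\sum_{x_1x_2\in E_{q_{12}}}\ \sum_{x_3x_4\in E_{q_{34}}}\ \prod_{h\in\{1,2\},\,k\in\{3,4\}}A_{q_{hk}}(x_h,x_k),
\]
where the sums are over ordered pairs. We replace the four factors by the constants $q_{hk}$, one at a time.

Consider the factor $A_{q_{13}}(x_1,x_3)$; the others are treated in the same way. For fixed $x_2$ and $x_4$, the rest of the summand has the form $\phi(x_1)\psi(x_3)$. Here $\phi$ and $\psi$ take values in $[0,1]$, and are supported on the neighbourhood of $x_2$ in $E_{q_{12}}$ and of $x_4$ in $E_{q_{34}}$ respectively. A bilinear form in such functions attains its extremes at indicator functions. So by \eqref{eq:disc}, the Cauchy--Schwarz inequality and \eqref{eq:Eq}, the replacement changes the sum by at most
\[
2\sqrt{\ell\log n}\,\sum_{x_2}\sqrt{\deg_{E_{q_{12}}}(x_2)}\,\sum_{x_4}\sqrt{\deg_{E_{q_{34}}}(x_4)}\leq16\,\ell^{5/2}\sqrt{W\log n}.
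\]
The number of copies with the given labels is therefore at most
\[
16W^2\,\frac{q_{13}q_{14}q_{23}q_{24}}{q_{12}q_{34}}+64\,\ell^{5/2}\sqrt{W\log n}.
\]

There is one such bound for each of the three perfect matchings of $K_4$. The product of the three fractions is $\prod q_{hk}$, so the least of them is at most $\prod q_{hk}^{1/3}$. Summing over the labels bounds the number of copies of $K_4$ by
\[
16(1-2^{-1/3})^{-6}W^2+O\big(\ell^{5/2}\sqrt W\log^7n\big).
\]
The error term is $o(W^2)$, since $\ell^{5/2}\leq n^{0.9975}$ and $W^{3/2}=\Theta(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take $b=1$, and choose $a>0$ with $2a+C_0a^2<1$. There are at most $n^\ell2^{\ell^2}=e^{o(n)}$ graphs on $\ell$-subsets of $[n]$. Apply Lemma~\ref{lem:sample} to the sets of copies of $K_4$ in those that have at most $C_0W^2$ copies. Together with Lemma~\ref{lem:K4}, this shows that w.h.p.\ the following holds. For every graph $H$ with at most $\ell$ vertices and cost at most $W$, at most $(C_0a^2+o(1))n$ of the sets $N_p(v)$ contain a $K_4$ of $H$.

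If some spanning sphere had cost at most $W$, then by Lemma~\ref{lem:core} its graph induced on $B$ would be such an $H$, and at least $(1-2a-o(1))n$ of the sets $N_p(v)$ would contain a $K_4$ of $H$. This is impossible. So $\Nd\geq an^{2/3}$ w.h.p., and $\E\Nd=\Theta(n^{2/3})$. Proposition~\ref{prop:var} below gives the rest of (i).

For (ii), part (i) provides a constant $a$ with $\Nd\leq an^{2/3}$ w.h.p. Apply Lemma~\ref{lem:core} with this $a$ and arbitrarily large $b$.
\end{proof}

\section{Bounds for $d=3$ and $d=4$}\label{sec:low}

\subsection{Upper bound}

This is the greedy argument given for $d=2$ in \cite[Section 4]{GHL}, and it works for all $d\geq2$.

\begin{proposition}\label{prop:greedy}
We have $\E\Nd=O(n^{1-1/(d+1)})$.
\end{proposition}

\begin{proof}
Split $[n]$ into its residue classes modulo $d+2$. Start with the boundary of the simplex on $v_1,\dots,v_{d+2}$, where $v_i=i$. At step $i>d+2$, stack a vertex $v_i$ on the facet $\{v_{i-d-1},\dots,v_{i-1}\}$, choosing the cheapest unused vertex in the class of $i$. No edge is examined twice. So a step with $k$ candidates costs the minimum of $k$ independent sums of $d+1$ uniform variables, which has mean $O(k^{-1/(d+1)})$. Summing over the steps gives the result.
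\end{proof}

\subsection{Lower bound}

In these dimensions the number of facets is linear in the number of edges, and a first moment argument succeeds once the spheres are counted by edges. We combine the local gluings of Durhuus \& J\'onsson \cite{DJ} with an average over orderings of the vertices, an idea used in \cite{BD,MN} to bound topological invariants by face numbers.

Let $\Lambda$ be a triangulated $2$-sphere with $k$ vertices. Keep each vertex independently with probability $x$, and let $\beta_\Lambda(x)$ be the expected number of components of the induced subcomplex, minus one. (The empty complex has no components.) Burton, Datta, Singh \& Spreer \cite{BDSS} proved that the \emph{separation index} of $\Lambda$, which equals $(k+1)\int_0^1\beta_\Lambda$, is at most $(k-8)(k+1)/20$. That is,
\begin{equation}\label{eq:BDSS}
\int_0^1\beta_\Lambda(x)\,dx\leq\frac{k-8}{20}.
\end{equation}
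If $\Lambda^-$ and $\Lambda^+$ are induced by complementary sets of vertices, Alexander duality gives the following relation between their Betti numbers:
\begin{equation}\label{eq:Alex}
b_1(\Lambda^+)-b_2(\Lambda^+)=b_0(\Lambda^-)-1.
\end{equation}
Taking expected Euler characteristics, we get
\[
\beta_\Lambda(x)-\beta_\Lambda(1-x)=kx-(3k-6)x^2+(2k-4)x^3-1.
\]
Hence $\int_0^1(2x-1)\beta_\Lambda(x)\,dx=(12-k)/60$, and adding \eqref{eq:BDSS} gives
\begin{equation}\label{eq:BDSS2}
\int_0^12x\,\beta_\Lambda(x)\,dx\leq\frac{k-6}{30}.
\end{equation}

\begin{lemma}\label{lem:count}
For $d\in\{3,4\}$ there is a constant $C$ such that at most $C^ff^{f/(d+1)}$ spanning spheres have exactly $f$ edges.
\end{lemma}

\begin{proof}
Let $S$ be such a sphere, with $t$ facets, and put $g=f-(d+1)n+\binom{d+2}{2}$. By the Dehn--Sommerville relations, $t=f-n$ when $d=3$. When $d=4$, we have $t=2f-6n+12$, and $S$ has $4f-10n+20$ triangles. The link $\Lambda_\tau$ of each $(d-3)$-face $\tau$ is a $2$-sphere.

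Say that a set $Z$ of ridges \emph{spreads} if all ridges can be obtained from it by repeatedly adding a ridge that is the only missing one around some hinge. The facets around a hinge form a cycle in the dual graph. So a set that spreads is a connected spanning subgraph of the dual graph, and has size $t-1+c$ for some $c\geq0$.

\medskip\noindent\emph{Step 1: some set spreads with $c\leq g/(d+1)$.}
Give the vertices independent uniform times in $[0,1]$. For each $(d-3)$-face $\tau$, let $\Lambda_\tau^+$ be the subcomplex of $\Lambda_\tau$ induced by the vertices later than all of $\tau$, and let $\Lambda_\tau^-$ be induced by the others. Each ridge is uniquely the union of some $\tau$ and an edge of $\Lambda_\tau^+$. Each facet is uniquely the union of some $\tau$ and a triangle of $\Lambda_\tau^+$. Choose a maximal forest in the graph of each $\Lambda_\tau^+$, and let $Z$ consist of the ridges corresponding to edges outside these forests.

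To see that $Z$ spreads, treat the faces $\tau$ in lexicographic order of their sorted times. When we reach $\tau$, every ridge containing $\tau$ and a vertex of $\Lambda_\tau^-$ has already been obtained. The remaining ridges containing $\tau$ correspond to the edges of the forest. They can be added by removing leaves one at a time, using the hinge $\tau\cup\{x\}$ for the leaf $x$.

The number of edges of $\Lambda_\tau^+$ outside its forest is its number of triangles plus $b_1(\Lambda_\tau^+)-b_2(\Lambda_\tau^+)$. So by \eqref{eq:Alex},
\[
c=1+\sum_\tau\big(b_0(\Lambda_\tau^-)-1\big).
\]
The latest time in $\tau$ is uniform when $d=3$, and has density $2x$ when $d=4$. By \eqref{eq:BDSS} and \eqref{eq:BDSS2} respectively,
\[
\E c\leq1+\frac{2f-8n}{20}=\frac g{10}\quad(d=3),\qquad
\E c\leq1+\frac{3(4f-10n+20)-6f}{30}=\frac g5\quad(d=4).
\]
In particular $g\geq0$, and some choice of times gives $c\leq g/(d+1)$.

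\medskip\noindent\emph{Step 2: encoding $S$.}
Regard $S$ as $t$ simplices glued along ridges. Record the gluings along a spanning tree contained in $Z$; there are $e^{O(t)}$ possibilities. Record the other $c$ gluings in $Z$ by choosing $2c$ free ridges, pairing them, and choosing the gluing maps. This has at most $e^{O(t)}(2c)^c$ possibilities. Finally, fix a way of spreading from $Z$, and on both copies of each ridge outside $Z$ mark the hinge used to add it. There are $e^{O(t)}$ possible markings.

These data determine $S$ up to isomorphism. Whenever a chain of simplices glued around a hinge ends in two free ridges that are both marked at that hinge, glue them. Each hinge of $S$ is used for at most one ridge, so this gluing is correct, and the gluing map is determined by the chain. The process does not stop early, because the first unglued ridge in the spreading order can always be glued. Once all ridges are glued we have recovered $S$, as the facets containing any given face are connected through ridges containing it.

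There are at most $n!\leq f^n$ ways to label the vertices. Since $t=O(f)$, $c=O(f)$ and $n+c\leq f/(d+1)+3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
A sum of $f$ independent $U(0,1)$ variables is at most $W$ with probability at most $W^f/f!\leq(eW/f)^f$. Every spanning sphere has $f\geq n$ edges. With $C$ as in Lemma~\ref{lem:count} and $W=n^{1-1/(d+1)}/(2eC)$, the expected number of spanning spheres of cost at most $W$ is at most
\[
\sum_{f\geq n}\Big(\frac{eCW}{f^{1-1/(d+1)}}\Big)^f\leq\sum_{f\geq n}2^{-f}=o(1).
\]
Together with Proposition~\ref{prop:greedy}, this gives the order of $\E\Nd$. Concentration follows from Proposition~\ref{prop:var}.
\end{proof}

\section{Concentration}\label{sec:conc}

A classical weighted Poincar\'e inequality gives concentration without any count of spheres.

\begin{proposition}\label{prop:var}
For every $d$ and $n\geq d+2$, we have $\Var\Nd\leq\frac12\E\Nd$.
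\end{proposition}

\begin{proof}
If $h$ is Lipschitz on $[0,1]$ and $U$ is uniform, then by the Cauchy--Schwarz inequality
\[
\Var h(U)=\iint_{x<y}\big(h(y)-h(x)\big)^2\,dx\,dy\leq\iint_{x<y}(y-x)\int_x^yh'(s)^2\,ds\,dx\,dy=\frac12\int_0^1s(1-s)h'(s)^2\,ds.
\]
The variable $\Nd$ is a minimum of finitely many linear functions of the costs. The graph $G$ of a minimal sphere is almost surely unique, and then $\partial\Nd/\partial w_e$ is the indicator of $e\in E(G)$. By the Efron--Stein inequality and the bound above,
\[
\Var\Nd\leq\frac12\,\E\sum_{e\in E(G)}w_e(1-w_e)\leq\frac12\,\E\Nd.\qedhere
\]
\end{proof}

\section{Outlook}\label{sec:outlook}

A sphere on $m$ vertices can have order $m^3$ facets as soon as $d\geq5$. We expect the change of behaviour to occur there.

\begin{conj}\label{conj:five}
For every $d\geq5$, we have $\E\Nd=n^{2/3+o(1)}$.
\end{conj}

The $o(1)$ may be needed when $d=5$ or $6$. Suppose that Theorem~\ref{thm:ext} held for $j=2$ in one of these dimensions. Choosing transversals greedily gives $\exp(\Omega(m^3\log m))$ families of size $\Theta(m^3)$ that satisfy its hypothesis. By the upper bound theorem \cite{Sta}, a sphere of this dimension with $O(m)$ vertices has $O(m^3)$ facets. So it contains only $\exp(O(m^3))$ of the families, and it has only $\exp(O(m\log m))$ labellings. The number of spheres would then grow superexponentially in the number of facets, which would answer Gromov's question \cite{Gro} in the negative.

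\begin{problem}
For given $j$, find the least dimension in which Theorem~\ref{thm:ext} holds. Is it $O(j)$?
\end{problem}

Our construction pays for a whole core, whereas an optimal sphere can presumably avoid the most expensive edges in it. This suggests that the leading constant is given by a variational problem.

\begin{problem}
For $d\geq35$, does $\E\Nd/n^{2/3}$ converge, and if so, to what?
\end{problem}

Finally, one can put the costs on the $k$-dimensional faces for any $1\leq k\leq d$. It would be interesting to know for which pairs $(k,d)$ the minimal sphere condenses as in Theorem~\ref{thm:high}(ii).

\end{document}
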